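# Continuity of the level-set percolation transition for the Gaussian free field in slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the excursion sets of the massless Gaussian free field on $\mathbb Z^d$, $d\ge3$, inside a two-dimensional slab of arbitrary finite thickness. We prove that there is no infinite cluster at the critical level of the slab, so that the percolation probability is a continuous function of the level. This includes $d=3$, where the correlations are not summable even along the slab. The main tool is a gluing inequality for excursion clusters which needs neither independence nor a uniform finite energy property. The corresponding statement for the whole lattice is not proved here.

## 0 Introduction

Let $\mathbb P$ be the law of the Gaussian free field $\varphi$ on $\mathbb Z^d$, $d\ge 3$, that is, of the centered Gaussian field with

$$\mathbb E[\varphi_x\varphi_y]=g(x,y),\tag{0.1}$$

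where $g$ is the Green function of simple random walk. Percolation of the excursion set $E^{\ge h}_\varphi=\{x;\ \varphi_x\ge h\}$ was studied by Bricmont, Lebowitz and Maes [BLM]. Rodriguez and Sznitman [RS] proved that its critical level $h_*$ is finite in all dimensions, and that for large $d$ a thick slab percolates at a positive level. Their two main open questions have since been answered: $h_*>0$ for all $d\geq 3$ by [DPR], and the transition is sharp by [DGRS]. It also follows from [DGRS] that every level below $h_*$ percolates in a sufficiently thick slab.

Much less is known at a critical level, where the first question is whether an infinite cluster exists. On the metric graph there is none, by an exact computation of Lupu [Lu]. For planar models one can use duality, see for instance [Ba]. For Bernoulli percolation, slabs were treated by Duminil-Copin, Sidoravicius and Tassion [DST], and $\mathbb Z^d$ only recently, see [KN], [Le], [WY], [F]. These last proofs use that the configuration outside an explored cluster is a fresh sample, which is false for the free field.

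We now state our results. Let $F\subset\mathbb Z^{d-2}$ be finite and connected, with $0\in F$, and consider the slab $S=\mathbb Z^2\times F$. We set

$$\eta_S(h)=\mathbb P\big[0\text{ lies in an infinite cluster of }E_\varphi^{\ge h}\cap S\big],\qquad h_*(S)=\inf\{h;\ \eta_S(h)=0\}.\tag{0.2}$$

We show in Theorem 4.1 that, for all $d\ge3$ and all $F$,

$$\text{the set }\{h\in\mathbb R;\ \eta_S(h)>0\}\text{ is open.}\tag{0.3}$$

We deduce in Corollary 4.2 that

$$\eta_S(h_*(S))=0,\quad\text{and }\eta_S\text{ is continuous on }\mathbb R.\tag{0.4}$$

The natural goal is (0.4) with $\mathbb Z^d$ in place of $S$, and we fall short of it. Our constants depend on $F$, so one cannot let the thickness tend to infinity, see Remark 4.3.

Let us comment on the proof. Two open paths in $S$ whose projections cross need not meet. In [DST] they are joined by opening and closing edges near a minimal path, at a cost bounded by the uniform finite energy property. No such bound can be expected for the free field when $d=3$, because of entropic repulsion [BDZ]. We replace it by two observations.

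- When the field is conditioned on a *cluster*, each closed boundary site is next to an open site. A maximum principle then bounds the conditional mean from below, uniformly in the cluster (Lemma 2.1).
- If the minimal path is replaced by the random path used by Feng [F], the surgery can be carried out, and located afterwards, without closing any site (Proposition 2.3).

This gluing only succeeds with positive probability. Combined with a construction from [DST] and a propagation of good scales in the spirit of Tassion [T], it yields open rings at many comparable scales. These rings in turn produce connections with probability close to one (Theorem 3.5).

This last estimate comes with no rate, whereas renormalization for the free field requires a change of level. At scale $N$, we can afford a change of order $N^{-(d-2)/2}$ by the Cameron–Martin formula, see [DM] for related uses. This is just enough to start a sprinkled renormalization scheme as in [RS].

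Section 1 contains notation and two Gaussian estimates. The gluing inequality is proved in Section 2 and applied in Section 3. The main results are proved in Section 4.

Constants $c,c',\dots$ are positive and may change from line to line, while numbered constants are fixed. They depend only on $d$ in Sections 1 and 4. In Sections 2 and 3 they may also depend on $F$ and $h$.

## 1 Notation and preliminary estimates

We write $B(z,r)$ for the closed $\ell^\infty$-ball in $\mathbb Z^d$, and $\partial K$ for the set of sites outside $K$ with a neighbor in $K$. In the plane, we let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, and distances are $\ell^\infty$-distances. A point $x\in\mathbb Z^2$ is identified with the site $(x,0)\in S$. For $U\subset\mathbb Z^2$ we put $\overline U=U\times F$. The sets $\{x\}\times F$ are called *columns*, and the *projection* is the natural map $S\to\mathbb Z^2$.

Given $h$, a site $x$ is *open* if $\varphi_x\ge h$ and *closed* otherwise. We write $\omega$ for the resulting configuration. For $A,A'\subset S$ and $U\subset\mathbb Z^2$, the event $\{A\leftrightarrow A'\text{ in }U\}$ occurs if a nearest-neighbor path of open sites of $\overline U$ joins $A$ to $A'$.

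We use the following standard facts, see [RS], Section 1, and [La].

- The measure $\mathbb P$ is invariant under the lattice symmetries of the first two coordinates, and mixing under translations. Hence $S$ almost surely contains an infinite cluster when $\eta_S(h)>0$.
- Increasing events are positively correlated (the FKG inequality, see [P]).
- One has $g(x,y)\le g(0):=g(0,0)$ and $g(x,y)\le c|x-y|^{2-d}$. Moreover $\mathrm{cap}(B(z,r))\le cr^{d-2}$ for $r\geq1$.
- Given all other coordinates, $\varphi_x$ is Gaussian with variance $1$ and mean $\widehat\varphi_x$. Here $\widehat f_x$ denotes the average of $f$ over the $2d$ neighbors of $x$.

We also need the Brascamp–Lieb inequality [BL], in the following form: conditioning a Gaussian vector on a convex set of positive probability does not increase the variance of any linear functional.

**Lemma 1.1.** *Let $E$ be an event depending on the field in $B(z,r)$, $r\geq 1$, and let $|s|\le t\,r^{-(d-2)/2}$. Then*

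$$\mathbb P[\varphi+s\in E]\le e^{ct^2}\,\mathbb P[E]^{1/2}.\tag{1.1}$$

*If $t\le1$, then also $|\mathbb P[\varphi+s\in E]-\mathbb P[E]|\le ct$.*

*Proof.* Let $e_K$ be the equilibrium measure of $K=B(z,r)$, and set $X=s\sum_x e_K(x)\varphi_x$. Then $\mathbb E[X\varphi_y]=s$ for $y\in K$, and $v=\mathbb E[X^2]=s^2\mathrm{cap}(K)\le ct^2$. Thus $\mathbb P[\varphi+s\in E]=\mathbb E[D1_E]$, where $D=e^{X-v/2}$. Since $\mathbb E[D]=1$ and $\mathbb E[D^2]=e^v$, both claims follow from the Cauchy–Schwarz inequality. $\square$

For an event $E$ depending on finitely many coordinates and $\varepsilon>0$, let $E^\varepsilon$ be the open $\varepsilon$-neighborhood of $E$ in the supremum norm. The next lemma is a variant of the decoupling inequality of [PR]. What matters for us is that its error term contains no volume factor.

**Lemma 1.2.** *Let $R\geq 4$. Assume that $E$ depends on the field in $B(z,R/4)$, and $E'$ on the field outside $B(z,R)$. Then, for all $\varepsilon>0$,*

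$$\mathbb P[E\cap E']\le\mathbb P[E^{2\varepsilon}]\,\mathbb P[E']+c\,\varepsilon^{-1}R^{-(d-2)/2}.\tag{1.2}$$

*Proof.* Let $T$ be the exit time from $B(z,R)$ of the simple random walk $(X_n)$, and let $H_x=E_x[\varphi_{X_T}]$. By the Markov property of the field, $\psi=\varphi-H$ is independent of the field outside $B(z,R)$. For $x\in B(z,R/2)$ we have $\mathbb E[H_x^2]=E_x[g(X_T,x)]\le cR^{2-d}$.

Since $H$ is harmonic in $B(z,R)$,

$$\max_{B(z,R/4)}|H|\le cR^{-d}\sum_{y\in B(z,R/2)}|H_y|.$$

Indeed, the exit distribution of a Euclidean ball of radius $r$, started from its center, is at most $cr^{1-d}$ ([La], Lemma 1.7.4), and one averages over $r\in[R/16,R/8]$. Therefore the event $\Omega=\{\max_{B(z,R/4)}|H|<\varepsilon\}$ satisfies $\mathbb P[\Omega^c]\le c\varepsilon^{-1}R^{-(d-2)/2}$.

On $\Omega$, if $\varphi\in E$ then $\psi\in E^\varepsilon$, and if $\psi\in E^\varepsilon$ then $\varphi\in E^{2\varepsilon}$. Hence

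$$\mathbb P[E\cap E']\le\mathbb P[\psi\in E^\varepsilon]\,\mathbb P[E']+\mathbb P[\Omega^c]\le\mathbb P[E^{2\varepsilon}]\,\mathbb P[E']+2\,\mathbb P[\Omega^c].\qquad\square$$

Suppose now that $E$ is increasing and depends on the field in $B(z,r)$, and that $E'$ depends on the field outside $B(z,\lambda r)$, with $\lambda\ge4$. Then $E^{2\varepsilon}\subset\{\varphi+2\varepsilon\in E\}$. Applying both lemmas with $2\varepsilon=\lambda^{-(d-2)/4}r^{-(d-2)/2}$, we find

$$\mathbb P[E\cap E']-\mathbb P[E]\,\mathbb P[E']\le c\lambda^{-1/4}.\tag{1.3}$$

## 2 Gluing excursion clusters

In this section the level $h\in\mathbb R$ is arbitrary. The main result is Proposition 2.3. It states that a cluster which is forced to pass over an open path can be attached to it at bounded cost.

We begin with a substitute for finite energy. The exceptional set $A$ below will later consist of the sites from which clusters are explored.

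**Lemma 2.1.** *Let $K^+,K^-,A\subset\mathbb Z^d$ be finite, with $K^+\cap K^-=\emptyset$. Assume that every site of $K^-\setminus A$ has a neighbor in $K^+$, and let*

$$\mu=\mathbb P[\ \cdot\mid K^+\text{ is open and }K^-\text{ is closed}\,].$$

*Then $\mu[\varphi_x\ge h]\ge c$ for every $x\notin K^-$ such that*

$$\sum_{a\in A}g(x,a)\le 2g(0).\tag{2.1}$$

*Proof.* Set $m_x=E_\mu[\varphi_x]$. Outside $K^+\cup K^-$, the function $m$ is the harmonic extension of its values on this set, and it vanishes at infinity. On $K^+$ we have $m\ge h$ and $m\ge\widehat m$.

A Gaussian variable with mean $a$ and variance $1$, conditioned to be smaller than $h$, has mean at least $(a\wedge h)-1$. Moreover, $\mathrm{Var}_\mu(\widehat\varphi_x)\le g(0)$ by the Brascamp–Lieb inequality. With $c_1=1+g(0)^{1/2}$, we thus have

$$m_x\ge E_\mu[\widehat\varphi_x\wedge h]-1\ge(\widehat m_x\wedge h)-c_1,\qquad\text{for }x\in K^-.\tag{2.2}$$

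Define $w=(c_1+1)\sum_{a\in A}g(\cdot,a)$, so that $w-\widehat w=(c_1+1)1_A$, and let $u=m+w$. We claim that

$$u\ge-2dc_1-|h|.\tag{2.3}$$

We may assume that $u$ takes a negative value. As $u$ vanishes at infinity, it attains its minimum $-D<0$ on a finite set. Choose a minimizer $x$ with a neighbor that is not a minimizer. Then $u_x<\widehat u_x$, which forces $x\in K^-$.

If $\widehat m_x\ge h$, then (2.2) gives $D\le c_1-h$. Otherwise it gives

$$-D=u_x\ge\widehat u_x-c_1+(c_1+1)1_A(x).$$

Since $\widehat u_x\ge-D$, this excludes $x\in A$. Hence $x$ has a neighbor in $K^+$, where $u\ge h$, and so $\widehat u_x\ge-D+(D+h)/(2d)$. It follows that $D+h\le2dc_1$, and (2.3) is proved.

Now let $x\notin K^+\cup K^-$ satisfy (2.1); for $x\in K^+$ there is nothing to prove. By (2.3), $\widehat m_x=m_x\ge-c$. Chebyshev's inequality yields $\mu[\widehat\varphi_x\ge-c']\ge1/2$. Under $\mu$ and given the other coordinates, $\varphi_x$ is Gaussian with mean $\widehat\varphi_x$ and variance $1$, so the lemma follows. $\square$

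Next we need a rule for selecting an open path which is not much affected when a few sites are opened. We use the rule from Section 2 of [F].

Let $W\subset\mathbb Z^2$ be finite, $y\in\overline W$ and $Y\subset\overline W$, and assume that $y\leftrightarrow Y$ in $W$. Call a path *admissible* if it is open and self-avoiding, stays in $\overline W$, starts at $y$, and ends at its first visit to $Y$.

We construct a random admissible path as follows. Set $\gamma_0=y$. As long as $\gamma_i\notin Y$, choose $\gamma_{i+1}$ uniformly in the set $N_i$ of neighbors of $\gamma_i$ that are joined to $Y$ by an open path in $\overline W\setminus\{\gamma_0,\dots,\gamma_i\}$. An admissible path $\gamma$ is then selected with probability

$$p(\gamma\mid\omega)=\prod_i|N_i|^{-1}.\tag{2.4}$$

This probability depends only on the cluster of $y$ in $\overline W$.

**Lemma 2.2.** *Let $\gamma$ be admissible for $\omega$, and let $\omega'$ be obtained from $\omega$ by opening a set $Q$ of sites. Then*

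$$p(\gamma\mid\omega')\ge(2d)^{-4d|Q|}\,p(\gamma\mid\omega).$$

*Proof.* Denote by $N_i\subset N_i'$ the sets associated with $\gamma$ in $\omega$ and in $\omega'$. It suffices to show that they differ for at most $4d|Q|$ indices.

Let $v\in N_i'\setminus N_i$, and note that $v\notin\gamma$. The case $v\in Q$ concerns at most $2d|Q|$ indices. If $v\notin Q$, let $C$ be the component of $v$ among the $\omega$-open sites of $\overline W\setminus\gamma$. Since $v\notin N_i$, the set $C$ does not meet $Y$, and $i$ is the *last* index for which $\gamma_i$ has a neighbor in $C$. Since $v\in N_i'$, the set $C$ must then be adjacent to $Q$. There are at most $2d|Q|$ such components, and each of them determines $i$. $\square$

We now describe the setting of the gluing inequality. Let $W_1,\dots,W_k\subset U$ be finite subsets of $\mathbb Z^2$, and let $W=\bigcup_iW_i$. Fix $y_i\in\overline{W_i}$ and $Y_i\subset\overline{W_i}$ for each $i$. Let $A,A'\subset\overline U\setminus\overline W$ be such that

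$$\sum_{a\in A\cup A'}g(x,a)\le2g(0),\qquad\text{for all }x\in\overline W.\tag{2.5}$$

We denote by $\mathcal C$ the set of sites connected in $U$ to $A^*=A\cup A'\cup\{y_1,\dots,y_k\}$.

**Proposition 2.3.** *Let $\mathcal B$ be an event with the following properties.*

1. *$\mathcal B$ is determined by $\mathcal C$.*
2. *$\mathcal B$ is preserved when sites of $\overline W$ are opened.*
3. *On $\mathcal B$, one has $y_i\leftrightarrow Y_i$ in $W_i$ for all $i$. Moreover, for every choice of $k$ paths realizing these connections, some site connected to $A$ in $U$ lies in a column visited by one of the paths.*

*Then*

$$\mathbb P[\mathcal B]\le c\,k\,\mathbb P\big[\mathcal B,\ A\leftrightarrow\{y_1,\dots,y_k\}\text{ in }U\big].\tag{2.6}$$

*Proof.* Let $\mathcal B'$ be the event on the right-hand side, which is also determined by $\mathcal C$. Let $\mathcal K$ be the set of values taken by $\mathcal C$ on $\mathcal B\setminus\mathcal B'$. For $K\in\mathcal K$ we have

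$$\{\mathcal C=K\}=\{K\text{ is open},\ K^-\text{ is closed}\},\quad\text{where }K^-=(\partial K\cap\overline U)\cup(A^*\setminus K).$$

All the $y_i$ belong to $K$. Hence every site of $K^-\setminus(A\cup A')$ has a neighbor in $K$.

Let $K_A$ be the union of the components of $K$ which meet $A$. By property 3, there is an index $i=i(K)$ such that *every* admissible path $\gamma$ from $y_i$ to $Y_i$ in $W_i$ shares a column with $K_A$. Such a path lies in $K$, and it avoids $K_A\cup\partial K_A$ because $\mathcal B'$ fails. We write $p_i(\gamma\mid K)$ for its probability (2.4).

*The surgery.* Given $K$ and $\gamma$, choose a shared column. In this column, choose a self-avoiding path from $K_A$ to $\gamma$, stopped at its first visit to $\gamma$. Let $q$ be its last site in $K_A\cup\partial K_A$, so that $q\in\partial K_A$. Let $Q$ consist of $q$ and the subsequent sites of the path, without the final one. Then $Q\subset\overline W$, $|Q|\le|F|$, and $q$ is the only site of $Q$ in $K_A\cup\partial K_A$. Define

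$$\Phi(K,\gamma)=\{K\cup Q\text{ is open},\ K^-\setminus Q\text{ is closed}\}.$$

We apply Lemma 2.1 once for each site of $Q$, which (2.5) allows, and obtain

$$\mathbb P[\Phi(K,\gamma)]\ge c\,\mathbb P[K\text{ is open},\ K^-\setminus Q\text{ is closed}]\ge c\,\mathbb P[\mathcal C=K].\tag{2.7}$$

Let $\omega'\in\Phi(K,\gamma)$, and let $\omega$ be obtained from $\omega'$ by closing $Q\cap K^-$. Then $\mathcal C(\omega)=K$, so that $\omega\in\mathcal B$. By property 2, and since $Q$ joins $K_A$ to $\gamma$, we have $\omega'\in\mathcal B'$. By Lemma 2.2,

$$p_i(\gamma\mid\omega')\ge c\,p_i(\gamma\mid K).\tag{2.8}$$

*Locating the surgery.* We claim that the pair $(\omega',\gamma)$ determines the column of $Q$. Call a site outside $\gamma$ a *cut site* if it lies on every $\omega'$-open path in $\overline U$ from $A$ to $\gamma$. Select one such path $\pi$, self-avoiding and stopped at its first visit to $\gamma$, by a rule depending only on $(\omega',\gamma)$.

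In $\omega'$, all open sites of $A$ lie in $K_A$, and $q$ is the only open site of $\partial K_A\cap\overline U$. Therefore $q$ is a cut site, and $\pi$ does not return to $K_A$ after visiting $q$. The last cut site $v$ along $\pi$ thus lies outside $K_A$. But $v$ also belongs to an open path from $A$ to $\gamma$ which runs through $K_A$ and then along $Q$. Hence $v\in Q$, and the claim follows.

Since $K=\mathcal C(\omega)$ and $\omega$ agrees with $\omega'$ outside this column, each triple $(i,\gamma,\omega')$ arises from at most $2^{|F|}$ sets $K$. Using (2.7) and (2.8), we conclude that

$$\begin{aligned}
\mathbb P[\mathcal B\setminus\mathcal B']&=\sum_{K\in\mathcal K}\sum_\gamma p_{i(K)}(\gamma\mid K)\,\mathbb P[\mathcal C=K]\\
&\le c\sum_{K\in\mathcal K}\sum_\gamma\mathbb E\big[p_{i(K)}(\gamma\mid\cdot)\,1_{\Phi(K,\gamma)}\big]\\
&\le c\,2^{|F|}\sum_{i=1}^k\mathbb E\Big[1_{\mathcal B'}\sum_\gamma p_i(\gamma\mid\cdot)\Big]=c'\,k\,\mathbb P[\mathcal B'].
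\end{aligned}$$

This proves (2.6). $\square$

## 3 Connections at a finite scale

Throughout this section we assume that

$$\theta:=\eta_S(h)>0.\tag{3.1}$$

Our goal is Theorem 3.5, which connects two distant boxes with high probability inside a region whose size is comparable to their distance.

For $\rho>0$, we call an integer $n\ge2$ *$\rho$-good* if

$$\mathbb P[0\leftrightarrow(2n,0)\text{ in }\Lambda_{4n}]\ge\rho.\tag{3.2}$$

Given $z\in\mathbb Z^2$, let $y_1,\dots,y_{24}$ be the points of $z+2n\mathbb Z^2$ at distance $6n$ from $z$, in cyclic order, and let $y_{25}=y_1$. We define the *ring event*

$$\mathcal R(z,n)=\bigcap_{i=1}^{24}\{y_i\leftrightarrow y_{i+1}\text{ in }y_i+\Lambda_{4n}\}.$$

It is increasing, and it depends only on the sites over the annulus $W(z,n)=z+(\Lambda_{10n}\setminus\Lambda_{2n-1})$. By symmetry and the FKG inequality,

$$\mathbb P[\mathcal R(z,n)]\ge\rho^{24}\quad\text{if $n$ is $\rho$-good.}\tag{3.3}$$

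We say that a path *crosses* $W(z,n)$ if its projection visits both $z+\Lambda_{2n-1}$ and a point at distance at least $10n$ from $z$. Any $24$ paths realizing $\mathcal R(z,n)$ project onto a closed walk in $W(z,n)$ which winds once around $z$. Every path crossing the annulus therefore shares a column with one of them.

**Lemma 3.1.** *Let $U\supset W=W(z,n)$ be finite, and let $U'\subset U\setminus W$. Let $A,A'\subset\overline U\setminus\overline W$ satisfy (2.5). Let $\mathcal X$ be the event that each of $A$ and $A'$ is connected in $U$ to an open path of $\overline U$ crossing $W$. Then*

$$\mathbb P\big[\mathcal X,\ \mathcal R(z,n),\ A\nleftrightarrow A'\text{ in }U'\big]\le c\,\mathbb P\big[A\leftrightarrow A'\text{ in }U,\ A\nleftrightarrow A'\text{ in }U'\big].$$

*Proof.* The event $\mathcal B$ on the left-hand side satisfies the assumptions of Proposition 2.3, with $W_i=y_i+\Lambda_{4n}$ and $Y_i=\{y_{i+1}\}$. On $\mathcal B$, all the $y_i$ lie in one cluster. Hence $\mathbb P[\mathcal B]\le c\,\mathbb P[\mathcal B,\ A\leftrightarrow y_1\text{ in }U]$. We apply the proposition again to this last event, with the roles of $A$ and $A'$ exchanged. $\square$

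We now produce good scales. By symmetry, the origin is connected in $\Lambda_n$ to $\overline{\{n\}\times[0,n]}$ with probability at least $\theta/8$. Let $\alpha_n\in[0,n]$ be the smallest integer for which the first of the following inequalities holds:

$$\mathbb P\big[0\leftrightarrow\overline{\{n\}\times[0,\alpha_n]}\text{ in }\Lambda_n\big]\ge\frac\theta{16},\qquad\mathbb P\big[0\leftrightarrow\overline{\{n\}\times[\alpha_n,n]}\text{ in }\Lambda_n\big]\ge\frac\theta{16}.\tag{3.4}$$

The second one then holds by minimality. We set $a_n=\alpha_n+1$, so that $1\le a_n\le2n$.

The construction in part (a) below is taken from [DST], and the one in part (b) is adapted from [T].

**Lemma 3.2.** *There exist $\rho_1\ge\rho_2>0$, depending only on $d,F,h$ and $\theta$, with the following properties.*

(a) *If $a_{3n}\le4a_n$, then $2n$ is $\rho_1$-good.*

(b) *If $n$ is $\rho_1$-good, $N>10n$ and $a_N\le n$, then $N$ is $\rho_2$-good.*

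*Proof.* (a) The integers of $[0,\alpha_{3n}]$ are covered by at most four intervals $[b-\alpha_n,b+\alpha_n]$ with $0\le b\le3n$. For one such $b$, the origin is connected in $\Lambda_{3n}$ to

$$Z=\overline{\{3n\}\times[b-\alpha_n,b+\alpha_n]}$$

with probability at least $\theta/64$. Let $y=(2n,b)$, and define

$$Y_1=\overline{\{3n\}\times[b+\alpha_n,b+n]},\qquad Y_2=\overline{\{3n\}\times[b-n,b-\alpha_n]}.$$

Let $\mathcal B$ be the event that $0\leftrightarrow Z$ in $\Lambda_{3n}$, and that $y\leftrightarrow Y_i$ in $y+\Lambda_n$ for $i=1,2$. By (3.4) and the FKG inequality, $\mathbb P[\mathcal B]\ge c\theta^3$.

Two paths from $y$ to $Y_1$ and to $Y_2$ project onto a path in $[n,3n]\times\mathbb Z$. Its endpoints lie on the line $\{3n\}\times\mathbb Z$, on either side of the projection of $Z$. It therefore meets the projection of every path from $0$ to $Z$ in $\overline{\Lambda_{3n}}$.

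Proposition 2.3 thus applies, with $A=\{0\}$, $A'=\emptyset$ and $U=[-3n,3n]\times[-4n,4n]$. It gives $\mathbb P[0\leftrightarrow y\text{ in }U]\ge c\theta^3$. We reflect in the vertical line through $y$ and use the FKG inequality, to obtain

$$\mathbb P[0\leftrightarrow(4n,0)\text{ in }\Lambda_{8n}]\ge c\theta^6.$$

(b) Let $z=(N,0)$. By (3.4) and reflection, each of the sites $0$ and $(2N,0)$ is connected in $\Lambda_{4N}$ to $\overline{z+\Lambda_n}$ with probability at least $\theta/16$. These connections cross $W(z,n)$. By (3.3) and the FKG inequality, they occur together with $\mathcal R(z,n)$ with probability at least $(\theta/16)^2\rho_1^{24}$. We conclude by Lemma 3.1, with $U=\Lambda_{4N}$ and $U'=\emptyset$. $\square$

**Lemma 3.3.** *For all $J,\lambda\geq 1$ there is an integer $\Gamma$ with the following property. There exist $\rho_2$-good scales $n_1<\dots<n_J$, with $n_1$ arbitrarily large, such that*

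$$n_{j+1}\ge\lambda n_j\ \text{ for }j<J,\qquad\text{and}\qquad n_J\le\Gamma n_1.$$

*Proof.* By increasing $J$ and discarding scales, we may assume that $\lambda=3$. Let $\mathcal G$ be the set of powers $n$ of $3$ such that $a_{3n}\le4a_n$. For $k\ge0$, choose $l(k)$ such that $(4/3)^{l(k)}\ge2\cdot3^k$. If $N$ is a power of $3$, then

$$a_N\ge3^{-k}N\quad\text{implies}\quad\mathcal G\cap[N,3^{l(k)}N]\ne\emptyset.\tag{3.5}$$

Indeed, with $l=l(k)$ we would otherwise have $a_{3^lN}>4^la_N\ge2\cdot3^lN$, which is impossible. Taking $N=3^k$ in (3.5), we see that $\mathcal G$ is infinite.

Let $n\in\mathcal G$, so that $2n$ is $\rho_1$-good. Consider the $J$ scales $N=3^kn$ with $3\le k\le J+2$. If $a_N\le2n$ for all of them, they are all $\rho_2$-good by Lemma 3.2(b), and we stop. Otherwise (3.5) provides $n'\in\mathcal G$ with

$$3n\le n'\le3^{J+2+l(J+2)}n,$$

and we start again from $n'$. After at most $J$ rounds, we have either stopped or found $J$ elements of $\mathcal G$, whose doubles are $\rho_2$-good. In both cases, the ratio of the extreme scales is bounded in terms of $J$. $\square$

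The next lemma shows that two clusters are unlikely to cross many good scales and remain distinct.

**Lemma 3.4.** *For every $\varepsilon>0$ there exist $J$ and $\lambda$ with the following property. Let $n_1<\dots<n_J$ be $\rho_2$-good, with $n_{j+1}\ge\lambda n_j$ and $F\subset[-n_1,n_1]^{d-2}$. Let $U\supset z+\Lambda_{10n_J}$ be finite, and let $A,A'\subset\overline U$ satisfy (2.5) with $W=\bigcup_jW(z,n_j)$. Assume that either*

(i) *$A$ and $A'$ are disjoint from $\overline{z+\Lambda_{10n_J}}$, and $T=\overline{z+\Lambda_{n_1}}$, or*

(ii) *$A$ and $A'$ are contained in $\overline{z+\Lambda_{n_1}}$, and $T=S\setminus\overline{z+\Lambda_{10n_J-1}}$.*

*Then the event*

$$G=\{A\leftrightarrow T\text{ in }U,\ A'\leftrightarrow T\text{ in }U,\ A\nleftrightarrow A'\text{ in }U\}$$

*has probability at most $\varepsilon$.*

*Proof.* We take $\lambda\ge40$. In case (i), let $U_j=U\setminus(z+\Lambda_{n_j})$ and $U_j'=U\setminus(z+\Lambda_{10n_j})$. In case (ii), let $U_j=z+\Lambda_{10n_j}$ and $U_j'=z+\Lambda_{n_j}$. In both cases the events

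$$D_j=\{A\leftrightarrow A'\text{ in }U_j,\ A\nleftrightarrow A'\text{ in }U_j'\},\qquad1\le j\le J,$$

are pairwise disjoint. By Lemma 3.1, $\mathbb P[G\cap\mathcal R(z,n_j)]\le c\,\mathbb P[D_j]$. Setting $\mathcal N=\sum_j1_{\mathcal R(z,n_j)}$, we deduce that

$$\mathbb E[\mathcal N1_G]\le c.$$

Write $\rho=\rho_2^{24}$. By (3.3) and (1.3), we have $\mathbb E[\mathcal N]\ge\rho J$ and $\mathrm{Var}(\mathcal N)\le J+cJ^2\lambda^{-1/4}$. Chebyshev's inequality now yields

$$\mathbb P[G]\le\frac{2\,\mathbb E[\mathcal N1_G]}{\rho J}+\mathbb P\Big[\mathcal N<\frac{\rho J}2\Big]\le\frac c{\rho^2}\Big(\frac1J+\lambda^{-1/4}\Big).$$

This is at most $\varepsilon$ when $J$ and $\lambda$ are large. $\square$

Condition (2.5) always holds when $A$ and $A'$ are single sites. Case (ii) and Lemma 3.3 therefore show that

$$\text{under (3.1), the infinite open cluster of $S$ is almost surely unique.}\tag{3.6}$$

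**Theorem 3.5.** *Assume (3.1). For every $\varepsilon\in(0,1)$ there exists $M$ such that, for infinitely many $N$,*

$$\mathbb P\big[\overline{\Lambda_M}\leftrightarrow\overline{(2N,0)+\Lambda_M}\text{ in }\Lambda_{4N}\big]\ge1-\varepsilon.\tag{3.7}$$

*Proof.* Choose $J$ and $\lambda$ as in Lemma 3.4, for $\varepsilon/3$, and then $\Gamma$ as in Lemma 3.3. Since an infinite cluster exists almost surely, we can choose $M$ so that $A=\overline{\Lambda_M}$ meets it with probability at least $1-(\varepsilon/3)^{160\Gamma}$. Finally, take $n_1,\dots,n_J$ as in Lemma 3.3, with $n_1$ large, and set $N=20\Gamma n_1$.

The boundary of $\Lambda_N$ is covered by the images, under the eight symmetries of the square, of $20\Gamma$ segments $\{N\}\times[b,b+n_1]$. For each of these $160\Gamma$ images, the event that $A$ is not connected in $\Lambda_N$ to the sites over it is decreasing. By the FKG inequality, the product of their probabilities is at most $(\varepsilon/3)^{160\Gamma}$. By symmetry, there is thus a point $z=(N,b)$, with $0\le b\le N$, such that

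$$\mathbb P\big[A\leftrightarrow\overline{z+\Lambda_{n_1}}\text{ in }\Lambda_N\big]\ge1-\varepsilon/3.$$

By reflection, the same bound holds for $A'=\overline{(2N,0)+\Lambda_M}$ in $(2N,0)+\Lambda_N$.

Since $10n_J\le N/2$, the sets $A$ and $A'$ lie at distance at least $N/2-M$ from $\overline{z+\Lambda_{10n_J}}$. As $M$ is fixed, (2.5) holds for large $n_1$. Case (i) of Lemma 3.4, with $U=\Lambda_{4N}$, now gives (3.7). $\square$

## 4 Absence of percolation at the critical level

We now show that (3.7) forces percolation at a slightly higher level.

**Theorem 4.1.** *Let $d\ge3$ and $S=\mathbb Z^2\times F$, with $F$ finite and connected. If $\eta_S(h)>0$, then $\eta_S(h')>0$ for some $h'>h$.*

**Corollary 4.2.** *The level $h_*(S)$ is finite, $\eta_S(h_*(S))=0$, and $\eta_S$ is continuous on $\mathbb R$.*

*Proof of Theorem 4.1.* We consider $t\ge1$ and integers $M<M'<N$, with $F\subset[-N,N]^{d-2}$, all to be chosen below. We call $x\in\mathbb Z^2$ *regular* if the following two conditions hold at level $h$.

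- For each of the four neighbors $x'$ of $x$, the sets $\overline{2Nx+\Lambda_M}$ and $\overline{2Nx'+\Lambda_M}$ are connected in $2Nx+\Lambda_{4N}$.
- At most one open cluster of $\overline{2Nx+\Lambda_{M'}}$ meets both $\overline{2Nx+\Lambda_M}$ and $\overline{2Nx+(\Lambda_{M'}\setminus\Lambda_{M'-1})}$.

An infinite self-avoiding nearest-neighbor path of regular points yields an infinite open cluster in $S$. Indeed, the second condition joins the successive connections provided by the first.

Let $\mathcal I_x$ be the event that $x$ is not regular. We call $x$ *$s$-bad* if $\varphi\in\mathcal I_x^{\,s}$, in the notation of Lemma 1.2. A point which is not $s$-bad is regular for the field $\varphi-s/2$, that is, at level $h+s/2$.

*Step 1: a recursive inequality.* A $*$-path in $\mathbb Z^2$ is a path whose steps have $\ell^\infty$-length one. Let $\ell=100$. We denote by $E_k(x,s)$ the event that a $*$-path of $s$-bad points joins $x+\Lambda_{\ell^k}$ to a point at distance $2\ell^k$ from $x$. This event depends only on the field in $B(2Nx,8N\ell^k)$, and it satisfies $E_k(x,s)^u\subset E_k(x,s+u)$ for $u>0$. We set

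$$s_k=(1+2^{-k})\,t\,N^{-(d-2)/2},\qquad q_k=\mathbb P[E_k(0,s_k)].$$

A path realizing $E_{k+1}(0,s_{k+1})$ visits points at distances $\ell^{k+1}$ and $\frac32\ell^{k+1}$ from the origin. Approximating these by points $x_1,x_2$ of $\ell^k\mathbb Z^2$, we see that $E_k(x_1,s_{k+1})\cap E_k(x_2,s_{k+1})$ occurs. There are at most $c$ possible pairs, and each satisfies $|x_1-x_2|_\infty\ge48\ell^k$.

We apply Lemma 1.2 to each pair, with $R=32N\ell^k$ and $2\varepsilon=s_k-s_{k+1}$. The error term in (1.2) is at most $c\,2^k\ell^{-k/2}/t$. Hence there is $c_2\ge1$, depending only on $d$, such that

$$q_{k+1}\le c_2\big(q_k^2+5^{-k}/t\big),\qquad\text{for all }k\ge0.\tag{4.1}$$

We fix $\delta=1/(4c_2)$ and $t=4c_2/\delta$. It follows by induction that

$$q_0\le\delta\quad\text{implies}\quad q_k\le\delta2^{-k}\ \text{ for all }k\ge0.\tag{4.2}$$

Note that $\delta$ and $t$ do not depend on $M$, $M'$ or $N$.

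*Step 2: the initial scale.* If the origin is $s_0$-bad, then at least one of the following events occurs.

1. One of the four connections in the first condition is absent at level $h+s_0$.
2. The second condition fails at level $h$.
3. Some site $y\in\overline{\Lambda_{M'}}$ satisfies $|\varphi_y-h|\le s_0$.

Let $M$ and $N$ be as in Theorem 3.5, for some $\varepsilon>0$. By (1.1) and symmetry, the first event has probability at most $4e^{ct^2}\varepsilon^{1/2}$. We choose $\varepsilon$ so that this is at most $\delta/27$, which fixes $M$.

By (3.6), we can next choose $M'$ so that the second event has probability at most $\delta/27$. Since $s_0\to0$ as $N\to\infty$, the same bound holds for the third event if $N$ is large enough among the values allowed by Theorem 3.5.

The event $E_0(0,s_0)$ requires one of the nine points of $\Lambda_1$ to be $s_0$-bad. Therefore $q_0\le\delta$.

*Step 3: conclusion.* Let $s=tN^{-(d-2)/2}$, so that $s\le s_k$ for all $k$. Consider a $*$-circuit of $s$-bad points surrounding the origin, with diameter in $(4\ell^k,4\ell^{k+1}]$. It forces $E_k(x,s_k)$ for one of at most $c$ points $x\in\ell^k\mathbb Z^2$.

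By (4.2) and the Borel–Cantelli lemma, almost surely only finitely many $*$-circuits of $s$-bad points surround the origin. By planar duality, there is then an infinite self-avoiding nearest-neighbor path of points that are not $s$-bad. Hence $E_\varphi^{\ge h+s/2}\cap S$ contains an infinite cluster. Translation invariance and the FKG inequality give $\eta_S(h+s/2)>0$. $\square$

*Proof of Corollary 4.2.* We have $h_*(S)\le h_*<\infty$ by [RS]. For fixed $M<M'<N$, the probability $q_0$ tends to $0$ as $h\to-\infty$. Steps 1 and 3 above therefore show that $h_*(S)>-\infty$. Theorem 4.1 now implies that $\eta_S(h_*(S))=0$.

The function $\eta_S$ is the infimum over $n$ of the probability that the cluster of the origin in $S$ leaves $\overline{\Lambda_n}$, and this probability is continuous in $h$. Thus $\eta_S$ is upper semicontinuous. Being non-increasing, it is left-continuous.

Since $\eta_S$ vanishes on $[h_*(S),\infty)$, it remains to prove right-continuity at a level $h<h_*(S)$. We use the argument of van den Berg and Keane [BK]. Fix $h''\in(h,h_*(S))$. By (3.6), the infinite cluster at level $h$ contains the one at level $h''$. If the origin belongs to the former, it is joined to the latter by a finite path, on which almost surely $\varphi>h$. The origin then lies in an infinite cluster at some level $h'>h$. This shows that $\eta_S(h)=\lim_{h'\downarrow h}\eta_S(h')$. $\square$

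**Remark 4.3.**

1) Since $h_*(S)\le h_*$, Corollary 4.2 shows in particular that $E_\varphi^{\ge h_*}$ has no infinite cluster in any slab.

2) The proof of Theorem 4.1 uses the slab only through (3.6) and (3.7). It applies to $\mathbb Z^d$ with cubes in place of the sets $\overline{\Lambda_n}$, and uniqueness is known there, see Remark 1.6 of [RS]. Absence of percolation at $h_*$ would thus follow from the analogue of (3.7) in $\mathbb Z^d$. What is missing is a substitute for property 3 in Proposition 2.3. In a slab, planar topology forces two clusters to come within a bounded distance of each other. We do not know how to ensure this in the whole lattice. $\square$
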